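\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand\M{\mathcal{M}}
\newcommand\moduli{\mathcal{H}(\kappa)}
\newcommand\GL{GL_2^{+}(\mathbb{R})}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bA{\mathbf{A}}
\newcommand\bC{\mathbf{C}}
\newcommand\bD{\mathbf{D}}

\title{Saturated affine invariant orbifolds with at least three zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An affine invariant orbifold is saturated if it is a union of isoperiodic leaves of its stratum. We show that an arithmetic saturated orbifold with at least three zeros is a component of the stratum, consists of translation covers, or has only closed leaves. There is no assumption on the genus, the rank or the orders of the zeros, and the statement is false for two zeros. As an application, in an explicit infinite family of strata, the leaf of any surface that is not an eigenform for real multiplication is either closed or as dense as its periods allow.
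\end{abstract}

\section{Introduction}

\subsection{Context}

Let $\moduli$ be the stratum of translation surfaces $(X,\omega)$ of genus $g$ whose zeros are labeled and have orders $\kappa=(k_1,\dots,k_n)$. Moving the zeros while keeping the absolute periods fixed defines the isoperiodic foliation of $\moduli$. The group $\GL$ permutes its leaves. By \cite{EMM}, the orbit closures of $\GL$ are affine invariant orbifolds. Such an orbifold is \emph{arithmetic} if its equations in period coordinates are rational, and \emph{saturated} if it is a union of isoperiodic leaves.

Saturated orbifolds are the geometric obstruction to the density of leaves. Ygouf \cite{Y} found dense leaves in $\mathcal H(2,1,1)$ by showing that their closures give rise to saturated orbifolds, and then using the classification of orbit closures in genus $3$. In the principal stratum, the classification of leaf closures of Calsamiglia, Deroin and Francaviglia \cite{CDF} can be derived from that of the saturated orbifolds \cite{W2}. Winsor \cite{W1,W3} has determined the leaf closures of every connected stratum outside a proper saturated subvariety, which is not identified. He asks in \cite{W1} what the saturated orbifolds are.

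Besides components of strata, there are two evident sources of arithmetic examples. One is loci of covers in which no two zeros have the same image. The other is the loci of orientation covers of quadratic differentials in $\mathcal Q(2m,-1^{j})$, which have two zeros and arbitrarily large rank. In the opposite direction, the general results available concern large rank. Orbifolds of rank at least $g/2+1$ are classified in \cite{MW,AW}, and Yang \cite{Ya} shows that a saturated orbifold of rank less than $g$ has rank at most $g-\lceil n/2\rceil$.

\subsection{Statement of the results}

We say that a surface is a \emph{cover} if it is a translation cover, of degree at least $2$, of a surface of genus at least $2$.

\begin{theorem}\label{A}
Let $\M$ be an arithmetic saturated affine invariant orbifold in a stratum with at least three zeros. Then one of the following holds:
\begin{enumerate}
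\item $\M$ is a connected component of the stratum;
\item every surface of $\M$ is a cover;
\item every isoperiodic leaf of $\M$ is closed.
\end{enumerate}
\end{theorem}

The orientation covers above show that three zeros are needed. The second case can only occur for special $\kappa$. We say that $\kappa$ is \emph{divisible} if there is an integer $d\geq 2$ such that some $k_i+1$ exceeds $d$, and every $k_i+1$ that exceeds $d$ is a multiple of $d$. For instance, $\kappa$ is not divisible if $\max_i (k_i+1)$ is prime.

\begin{theorem}\label{B}
Let $\moduli$ be a connected stratum with at least three zeros, where $\kappa$ is not divisible. Suppose that $(X,\omega)\in\moduli$ is not an eigenform for real multiplication, by a field other than $\Q$, on a factor of its Jacobian. Let $\Lambda\subset\mathbb C$ be the closure of its group of absolute periods. Then either the leaf of $X$ is closed, or it is dense in a component of the set of surfaces of the same area whose absolute periods lie in $\Lambda$ and meet every component of $\Lambda$.
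\end{theorem}

We do not treat nonarithmetic orbifolds, and we do not describe further those whose leaves are closed.

The proof of Theorem \ref{A} has three steps. We first attach to each zero $p$ a \emph{weight} $\nu_p\geq0$, which depends only on $\M$ and can be read on cylinder decompositions. A zero of weight $0$ is a ramification point of a cover. We then study families of parallel cylinders that are \emph{shared} between several zeros, as happens for orientation covers. If there is a third zero, such a family forces a weight to vanish or the leaves to be closed. Finally, if nothing is shared, we turn a short saddle connection around its endpoint. This shows that all saddle connections come in symmetric families of one size $d$, and $\M$ is a component of the stratum if $d=1$ and consists of covers if $d>1$.

\subsection{Organisation of the paper}

Section \ref{framework} sets up the notation and collects some facts on periodic surfaces. The three steps occupy Sections \ref{weights}, \ref{shared} and \ref{twins}. The theorems are proved in Section \ref{end}.

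\section{Framework}\label{framework}

Until Section \ref{end}, $\M$ is arithmetic and saturated, has rank at least $2$, and has at least three zeros. The cone angle at a zero $p$ is $2\pi N_p$. At a point of self-intersection of $\M$, a branch is always understood.

\subsection{Deformations}

Let $V\subset H_1(X,\R)$ be Poincar\'e dual to the image of the real tangent space of $\M$ in absolute cohomology. It is flat and rational, it is symplectic for the intersection form $a\cdot b$ \cite{AEM}, and it is a sub-Hodge structure \cite{Fi}. Let $P$ be the projection onto $V$ along $V^\perp$. We write $\omega=dx+i\,dy$, and we denote periods by $x(c)$ and $y(c)$. On closed cycles they factor through $P$.

A vector $v\in V$ defines a cohomology class $v(c)=v\cdot c$, which we extend in any way to relative cycles. Since $\M$ is saturated, adding multiples of $v$ to $x$ or $y$, or moving any zero, keeps us in $\M$. A surface with rational periods covers the torus $\mathbb C/\{\text{absolute periods}\}$.

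\begin{lem}\label{dense}
A closed $\GL$-invariant set that contains all the surfaces obtained from some $X\in\M$ by small perturbations of $x$ in $\M$ contains $\M$.
\end{lem}

\begin{proof}
It is a finite union of affine invariant orbifolds \cite{EMM}. One of them contains an open set of these perturbations, and so its tangent space contains that of $\M$.
\end{proof}

\subsection{Periodic surfaces}

\emph{Periodic} will always mean horizontally periodic. On a periodic surface, the horizontal saddle connections are called \emph{edges}, and the components of their union are called \emph{graphs}. The \emph{dual graph} has a vertex for each graph and an arrow, directed upwards, for each horizontal cylinder. It is strongly connected. A cylinder with both boundaries on the same graph is a \emph{loop}. The surface is \emph{stable} if every graph contains only one zero. Every edge is then a closed curve.

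Let $\gamma_i$ be the core curves, oriented to the right, and $h_i$ the heights. Two cylinders are \emph{equivalent} if the vectors $P\gamma_i$ are proportional. For an equivalence class $\bC$, put
\[
\tau_\bC=\sum_{i\in\bC}h_i\gamma_i,\qquad w_\bC=\tau_\bC/x(\tau_\bC).
\]
The cylinder deformation theorem \cite{Wr}, which holds in any direction on any surface of $\M$, says that $\tau_\bC\in V$. Hence $P\gamma_i=x(\gamma_i)w_\bC$ for $i\in\bC$. We will use it in three ways.

Each class can be stretched separately. We may therefore assume that $y$ is rational on absolute cycles, and then its small rational perturbations give periodic surfaces.

Any set of classes, other than the set of all classes, can be \emph{collapsed} by shrinking its heights to zero. For this we first perturb $x$ so that there is no vertical saddle connection.

Finally, let $\Gamma$ be a graph. Let $e_\bC$ be the sum of the cores of $\bC$ whose top is on $\Gamma$, minus the sum of those whose bottom is on $\Gamma$. It is the derivative of $\tau_\bC$ when $\Gamma$ moves upwards. So
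\begin{equation}\label{eC}
e_\bC\in\R\tau_\bC,\qquad \sum_\bC e_\bC=0,\qquad e_\bC\neq0\ \Longrightarrow\ \bC\text{ contains no directed cycle}.
\end{equation}
The last point holds because a directed cycle in $\bC$ meets $\tau_\bC$ positively and has zero intersection with $e_\bC$.

To \emph{raise} a set $I$ of zeros is to move them slightly upwards. The old cylinders persist, and thin \emph{new} cylinders may appear, with their tops on $I$ and their bottoms on the other zeros. The new graphs of $I$ run along the old edges and pass above the other zeros. \emph{Lowering} is defined symmetrically.

\subsection{The limit Hodge structure}

Let $K$ be the span of the cores, and let $K_V=V\cap K=PK$. For a graph $\Gamma$, let $Z_\Gamma\subset H_1(X,\R)$ be the span of its cycles, and let $H_\Gamma$ be the homology of the closed surface obtained by capping a neighborhood of $\Gamma$. Then
\[
K^\perp=\sum Z_\Gamma,\qquad K^\perp/K=\bigoplus H_\Gamma .
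\]
The map $P$ induces a projection $\bar P$ of $K^\perp/K$ onto $\bar V=(V\cap K^\perp)/K_V$. Let $P_\Gamma$ be the diagonal block of $\bar P$ on $H_\Gamma$, and let $m_\Gamma$ be its trace. Both depend only on the form $Pa\cdot b$ on $Z_\Gamma$. When $\Gamma$ has a single zero $p$ we write $\Gamma_p,Z_p,H_p,P_p,m_p$.

Stretching all the cylinders gives a degeneration to a nodal curve, and $\bigoplus H_\Gamma$ is the homology of its normalization. As $P$ is a flat endomorphism of Hodge structures, it acts on the limit mixed Hodge structure \cite{Sc}. Thus $\bar P$ is a morphism of polarized Hodge structures, and it is an orthogonal projection for the Hodge metric. This gives:

\begin{lem}\label{hodge}
The eigenvalues of $P_\Gamma$ lie in $[0,1]$, and $P_\Gamma$ is a projection if and only if $\bar P$ preserves $H_\Gamma$. If $m_\Gamma=0$ then $PZ_\Gamma\subset K_V$. The space $\bar V\cap H_\Gamma^\perp$ is symplectic.
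\end{lem}

\subsection{Perturbing a stable surface}

\begin{lem}\label{span}
Let $X$ be stable. Then $V\cap K^\perp$ is spanned by $K_V$ and by vectors $\tau_\bD$, where $\bD$ is a class made of loops on a nearby stable surface on which all the cylinders of $X$ are still horizontal.
\end{lem}

\begin{proof}
Add a small rational $v\in V\cap K^\perp$ to $y$. The old cylinders stay horizontal. Any other horizontal cylinder lies in a neighborhood of some $\Gamma_p$, so it is a loop at $p$. Now $y+v$ is dual to the sum of the vectors $\tau$ of all classes, and those classes that contain an old cylinder contribute to $K_V$.
\end{proof}

\begin{lem}\label{rigid}
Let $\bD$ be a class on a stable surface.
\begin{enumerate}
\item A small perturbation of $y$ that keeps $\bD$ horizontal adds no cylinder to $\bD$.
\item If $v\in V$ vanishes on the boundary edges of one loop of $\bD$, then it vanishes on the boundary edges of all the cylinders of $\bD$.
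\end{enumerate}
\end{lem}

\begin{proof}
After the perturbation, the vector $\tau$ of the class is a multiple of $\tau_\bD$. So it has zero intersection with each old edge $e$. All horizontal cylinders cross $e$ with the same sign, and hence those of the class do not cross it. This proves (1).

For (2), note that $v(\tau_\bD)=0$, and perturb $y$ by $\epsilon v$. By (1), we have $\sum h_i(\epsilon)\gamma_i=\lambda(\epsilon)\tau_\bD$ for some function $\lambda$. A saddle connection crossing the given loop is a closed curve, and the height of this loop is affine in $\epsilon$. Intersecting with that curve shows that $\lambda$ is affine. So $\sum h_i(\epsilon)x(\gamma_i)$ is affine. Each $h_i$ is the height of the lowest zero on the top of a cylinder minus the height of the highest zero on its bottom. It is therefore concave, and it has a corner at $\epsilon=0$ unless $v$ vanishes on the boundary edges.
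\end{proof}

\section{The weight of a zero}\label{weights}

\subsection{Definition}

Let $I$ be a set of zeros and let $s\notin I$ be another zero. Moving the zeros of $I$ together by $z\in\mathbb C$ gives a complex curve $L\subset\M$, with a universal curve $\mathcal X\to L$ (we pass to finite covers when needed). The form $\omega$ extends to the closed holomorphic form $d\int_s\omega$ on $\mathcal X$.

The tori $V/PH_1(X,\Z)$ form a family of polarized abelian varieties. The intersection form defines on this flat bundle a closed semipositive $(1,1)$-form, the Betti form. Let $\Theta$ be its pullback to $\mathcal X$ by the Abel--Jacobi map based at $s$. Integration along the fibers gives a closed $(1,0)$-form on $L$:
\[
\varphi=\int_{\mathcal X/L}\omega\wedge\Theta=\lambda\,dz .
\]

\begin{dfn}
The \emph{weight} of $I$ is the continuous function $\nu_I=2\,\mathrm{Re}\,\lambda$ on $\M$.
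\end{dfn}

For fixed $s$, the weight is additive in $I$.

\begin{prop}\label{constant}
The function $\nu_I$ is constant on $\M$.
\end{prop}

\begin{proof}
Suppose that $X$ has rational periods. Then $(L,dz)$ is a finite cover of a punctured torus. We denote its compactification by $\bar L$.

By the Cauchy--Schwarz inequality for $\Theta$, the integral $\int_L|\varphi|^2$ is bounded by a constant times $\int_{\mathcal X}i\,\omega\wedge\bar\omega\wedge\Theta$. The form $\omega$ is pulled back from a torus, so $i\,\omega\wedge\bar\omega$ is bounded by a K\"ahler form on a compactification of $\mathcal X$. The integral of the Betti form along a section, against such a K\"ahler form, is finite, because it is a canonical height \cite[Theorem B]{CGHX}. So $\varphi$ is square integrable, and it extends holomorphically to $\bar L$.

Now apply $g\in\GL$ to all the surfaces of $L$. This replaces the translation surface $(\bar L,dz)$ by its image under $g$. The family is topologically unchanged, and so is the class of $\Theta$. Hence the class of $\varphi$ transforms under $g$ exactly as that of $dz$ does. In particular, along the Teichm\"uller geodesic of $(\bar L,dz)$, the Hodge norms of $\mathrm{Re}\,\varphi$ and $\mathrm{Im}\,\varphi$ are multiplied by $e^{-t}$ and $e^{t}$. By Forni's variational formula \cite{Fo}, only classes of the tautological plane attain this rate. So $\lambda$ is constant on $L$, and also along the $\GL$-orbit of $X$.

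These orbits are dense in $\M$. Thus $\nu_I$ is a continuous $\GL$-invariant function, and it is constant.
\end{proof}

\subsection{Computation on periodic surfaces}

\begin{prop}\label{formula}
Let $X$ be periodic, and suppose that $I$ is the set of zeros of a graph $\Gamma$.
\begin{enumerate}
\item If all the cylinders adjacent to $\Gamma$ are equivalent, then $\nu_I=m_\Gamma$.
\item If $X$ is obtained from a surface with one class by raising or lowering $I$, then
\[
\nu_I=m_\Gamma+\dim K_V-1 .
\]
If moreover $\dim K_V>1$, then $K_V\subset Z_\Gamma$.
\end{enumerate}
\end{prop}

Surfaces with one class exist, since classes can be collapsed. So $\nu_p\geq 0$, and $\nu_p$ does not depend on $s$.

\begin{proof}
We may assume that the periods are rational and, in (2), that $I$ was raised. Let $\bC$ be the class adjacent to $\Gamma$ in (1), and the original class in (2). Let $\bA_1,\dots,\bA_k$ be the other classes adjacent to $\Gamma$. Write $e_j,w_j$ for $e_{\bA_j},w_{\bA_j}$. When $k=0$, statement (2) follows from (1).

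Suppose that $k>0$. The $\bA_j$ consist of new cylinders, so $\ell_j=x(e_j)>0$. With $\ell=\sum\ell_j$, equation \eqref{eC} gives $w_\bC=\frac1\ell\sum e_j$, and shows that $\bC$ has no directed cycle. Every graph other than $\Gamma$ has a cylinder of $\bC$ below it, so it is joined to $\Gamma$ by a descending path in $\bC$. A linear relation among the $e_j$ would be the coboundary of a function on the dual graph that is constant along $\bC$, and hence constant. So the $e_j$ form a basis of $K_V$. In particular $K_V\subset Z_\Gamma$.

It remains to show that $\nu_I$ is $m_\Gamma$ if $k=0$, and $m_\Gamma+k-1$ if $k>0$. Let $\chi$ be a function equal to $1$ near $\Gamma$ and to $0$ near the other graphs, which varies only in the middle parts of the cylinders, as a function of $y$. Choose a closed $V$-valued $1$-form $\alpha$ on $X$ with periods $P$, of the form $w\,dx+b(y)\,dy$ on the middle part of each cylinder, where $w$ is the vector of its class. After adding an exact form, we may assume that $e_j\cdot\alpha$ equals $d\chi$ on $\bA_j$ and vanishes elsewhere. If $k=0$, we assume instead that $w_\bC\cdot\alpha$ vanishes outside the middle parts.

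Consider the horizontal closed geodesic of $L$ through $X$, repeated so that its length $c$ is a multiple of all the circumferences. Above it lies the mapping torus $\mathcal T=(X\times\R)/\Z$ of the multitwist $T$ that shifts horizontally by $c\chi$. If $\theta$ is the coordinate on $\R$, then $\mathrm{Re}\,\omega=dx+d(\theta\chi)$ on $\mathcal T$. On $V$ we have
\[
T_*a=a+c\sum_j(e_j\cdot a)(w_j-w_\bC),\qquad\text{whence}\qquad T_*^{-1}T^*\alpha=\alpha+c\,w_\bC\,d\chi .
\]
So $\alpha+w_\bC\,d(\theta\chi)$ is the derivative of a section of the torus bundle over $\mathcal T$ that vanishes at $s$. This section is homotopic to the Abel--Jacobi map, because both vanish at $s$ and induce $P$ on the fibers. Its derivative can be written $\beta+w_\bC\,\mathrm{Re}\,\omega$, where $\beta=\alpha-w_\bC\,dx$ is pulled back from $X$. Therefore
\[
\nu_I=\frac2c\int_{\mathcal T}\mathrm{Re}\,\omega\wedge\Theta=\int_X\chi\;\beta\wedge\beta,
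\]
where the values of $\beta$ are paired by the intersection form.

Let $R$ be the span of $w_\bC$ and the $w_j$. Near $\Gamma$, the form $\beta$ has values in $R^\perp$, and its periods on the boundary lie in $R$. So this region contributes the cup product on the capped surface. This is $2\sum Pa_i\cdot Pb_i=m_\Gamma$, where $(a_i,b_i)$ is a symplectic basis of $H_\Gamma$. The middle parts of $\bC$ contribute nothing. On those of $\bA_j$ we have $\beta\wedge\beta=2(1/\ell_j-1/\ell)\,dx\wedge d\chi$, which contributes $1-\ell_j/\ell$. If $k>0$, these terms add up to $k-1$.
\end{proof}

\subsection{Zeros of weight $0$}

\begin{prop}\label{zero}
If $\nu_t=0$ for some zero $t$, then every surface of $\M$ is a cover.
\end{prop}

\begin{proof}
We first show that on a stable surface all the cylinders adjacent to $t$ are equivalent. Let $e$ be an edge at $t$, and let $\bC$ be the class of the cylinder above $e$. Collapse the other classes and raise $t$. The curve $e$ still lies in $Z_t$. By Proposition \ref{formula}, we now have $m_t=0$ and $K_V=\R\tau_\bC$. So $Pe$ is a nonzero multiple of $\tau_\bC$, by Lemma \ref{hodge}. The same applies to the cylinder below $e$. The claim follows by going around $t$.

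By Lemma \ref{span}, there is a stable surface $X$ with at least two classes. Take its periods rational, so that it covers a torus $E$. Color each point of a horizontal cylinder by the line $\R w_\bC\subset V$ of its class. Now move $t$ along a ray of irrational slope. This cuts $X$ along the $N_t$ separatrices in that direction and reglues them. A point changes cylinder only when $\Gamma_t$ sweeps over it, and by the claim it then keeps its color. The claim also shows that at almost every time the tips of the $N_t$ separatrices have the same color.

Two of these separatrices define a ray in a component of $X\times_EX$ other than the diagonal, and this ray is dense in that component. The component generates an equivalence relation on the sheets of $X\to E$ that is invariant under monodromy and preserves colors. We obtain a translation cover $X\to Y$ of degree at least $2$, and the coloring descends to $Y$.

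If $Y$ were a torus, the preimages of its horizontal closed geodesics would be monochromatic and homologous to each other, and there would be only one color. So $X$ is a cover. This applies to all small rational perturbations of $x$. The covers form a closed invariant set, and Lemma \ref{dense} concludes.
\end{proof}

\section{Shared classes}\label{shared}

\begin{dfn}
Let $\bD$ be a class made of loops on a stable surface. A zero \emph{holds} $\bD$ if it lies on the boundary of one of these loops. The class is \emph{shared} if it has at least two holders.
\end{dfn}

We write $\delta_\bD$ for a saddle connection crossing one loop of $\bD$. It is a closed curve that meets no other cylinder, and $\tau_\bD\cdot\delta_\bD\neq0$.

\subsection{A holder sees everything}

\begin{prop}\label{holder}
If $q$ holds a shared class $\bD$ on a stable surface, then $V\cap Z_q^\perp\subset K$.
\end{prop}

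\begin{proof}
Otherwise there is a rational $v\in V$ that vanishes on the edges at $q$ and is negative on some other edge. By Lemma \ref{rigid}, it vanishes on all the boundary edges of $\bD$. Replace $x$ by $x+\theta v$. Let $\theta_0>0$ be the first time at which some edges have length zero, and take $\theta$ close to $\theta_0$. We call these edges \emph{short}, and we call the zeros that carry them \emph{split}. Note that $v(e)\neq0$ for every short edge $e$. The cylinders bounded only by short edges form whole classes, which we stretch to be very tall. The other cylinders, which include those of $\bD$, converge to a possibly disconnected translation surface $X_0$. Each split zero gives a finite set of marked points of $X_0$.

\emph{We may assume that a split zero $z$ is adjacent to $\bD$, and that $\bD$ has a loop, at a zero that is not split, on whose boundary edges $v$ vanishes.} If a holder is split, this is already the case. Suppose that none is. Since $X$ is connected, a component of $X_0$ that meets $\bD$ contains a point of some split zero $z$. Perturb the heights of the zeros to be generic. Then move $z$ in a generic direction until it has just entered $\bD$. This happens after a time that can be read on $X_0$, and it happens at only one holder. If $\theta$ is close enough to $\theta_0$, the motion does not affect the short edges or the loops of the other holders.

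We now turn the short edges. For each split zero, take the ribbon graph of its short edges and make the adjacent cylinders and the other edges infinite. The result is a meromorphic differential with a single zero. It is made of half-infinite cylinders and of half-planes, which are arranged cyclically around its poles of higher order. These poles correspond to the marked points of $X_0$. Around each of them, some half-plane has a short edge on its boundary. Indeed, otherwise these half-planes would form a full neighborhood of the zero, leaving no room for a short edge.

Our surface is obtained by scaling these differentials by $\theta_0-\theta$, plumbing them into $X_0$, and correcting the periods of $X_0$ by $O(|\theta_0-\theta|)$. This construction makes sense for complex $\theta_0-\theta$ (see \cite{BCGGM}). So we can let $\theta_0-\theta$ turn around $0$, with periods $\omega+\theta v$. Meanwhile we turn the tall classes at the same speed, by adding complex multiples of their vectors $\tau$. This path stays in $\M$.

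After each half-turn we have a stable surface with the same cylinders, on which the half-planes have shifted by one step relative to $X_0$. After some number of half-turns, a short edge at $z$ therefore lies on the boundary of a cylinder of $\bD$. The chosen loop is unchanged. This contradicts Lemma \ref{rigid}.
\end{proof}

\subsection{Zeros that are not holders}

\begin{lem}\label{massless}
If $t$ does not hold the shared class $\bD$ on a stable surface, then $m_t=0$ on that surface. Moreover $\tau_\bD\notin PZ_t$.
\end{lem}

\begin{proof}
Suppose that $m_t>0$. By Lemma \ref{span}, a nearby stable surface has a class of loops $\bD'$ with $\tau_{\bD'}\notin Z_t^\perp$. So $t$ holds $\bD'$. If $t$ were its only holder, $\tau_{\bD'}$ would lie in $Z_t$ but not in $K$, and this would contradict Proposition \ref{holder} for a holder of $\bD$. So $\bD'$ is shared. By Lemma \ref{rigid}, $\bD$ still consists of the same loops. Collapse $\bD$. Then $\delta_\bD$ becomes a cycle of a graph, so $\tau_\bD$ is no longer in the span of the cores. But $\tau_\bD\in V\cap Z_t^\perp$, which contradicts Proposition \ref{holder} for $\bD'$.

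For the last statement, collapse $\bD$ on the original surface and apply Lemma \ref{hodge}.
\end{proof}

\begin{prop}\label{nonholder}
If some shared class is not held by $t$, then $\nu_t=0$.
\end{prop}

\begin{proof}
Let $\bD$ be this class. We look for a surface to which Proposition \ref{formula}(1) applies.

\emph{Step 1: a convenient surface.} Perturb $y$ to a class $y_*$ that is generic subject to $y_*(\tau_\bD)=0$. Let $F$ be the set of horizontal saddle connections of the resulting surface $X_*$. Each $e\in F$ is closed and satisfies $Pe\in\R\tau_\bD$. By Lemma \ref{rigid}, the components of $X_*\setminus F$ are the loops of $\bD$ and some minimal components.

Let $X_j\to X_*$ be stable approximations with $y(\tau_\bD)=0$. On them $F$ is still horizontal, and the closed leaves in each former minimal component become dense in it as $j\to\infty$. Lemma \ref{massless}, applied to $X_j$, shows that $t$ is not on $F$. So $t$ is interior to a minimal component $Y$.

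The component $Y$ contains a closed geodesic. Indeed, the horocycle orbit of $X_*$ accumulates on a periodic surface \cite{SW}, whose cylinders persist on nearby surfaces, avoid $F$, and fill almost all of the area. Let $\bC_0$ be the class of this geodesic. For $e\in F$ we have $\tau_{\bC_0}\cdot e=\tau_{\bC_0}\cdot Pe=0$, so $\bC_0$ does not cross $F$. Let $Y^+$ be the union of the minimal components that $\bC_0$ meets.

For large $j$, every horizontal class $\bA$ of $X_j$ that meets $Y^+$ crosses $\bC_0$, and so $\tau_\bA\cdot\tau_{\bC_0}\neq0$. Then every cylinder of either class crosses the other class. Thus $\bA$ is contained in $Y^+$ and meets each of its components. Keep one such class $\bC$ and collapse the others that meet $Y^+$. Since $\bC$ is nearly dense in $Y^+$, no zero lands on $F$.

We get a periodic surface $X'$ on which $F$ and $\bD$ are intact, and on which all the cylinders in $Y$ belong to $\bC$. Raising or lowering zeros of $X'$ adds no cylinder to $\bD$, as one sees by intersecting with $\delta_\bD$. So $\bD$ is shared, with the same holders, on all the stable surfaces obtained in this way.

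\emph{Step 2: raise $t$ on $X'$. Two new cylinders that have a common zero $z$ on their bottoms are equivalent.} Suppose that they are not, and let $\bA$ be the class of the first. Let $\xi=e_\bA\in V\cap Z_t$. Let $\delta$ be the closed curve that goes from $z$ to $t$ through the first cylinder and returns through the second. Then $\xi\cdot\delta=1$.

Choose a holder $p\neq z$ of $\bD$, and consider the surface obtained from $X'$ by lowering only $p$. The curves $\xi$ and $\delta$ pass above $p$, so on this surface they are cycles of graphs other than $\Gamma_p$. Hence $\xi$ is a nonzero element of $\bar V\cap H_p^\perp$. By Lemma \ref{hodge}, there is $v\in V\cap Z_p^\perp$ with $v\cdot\xi\neq0$. Now separate the remaining zeros, keeping $p$ lowest and making $t$ highest. On the resulting stable surface $v\in Z_p^\perp$ and $\xi\in Z_t$, so $v\notin K$. This contradicts Proposition \ref{holder}.

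\emph{Step 3: all the new cylinders belong to $\bC$.} Suppose that they do not. Then $e_\bC\neq0$ for the graph $\Gamma_t$, and $\bC$ has no directed cycle, by \eqref{eC}. We work in the surface with boundary $Y$, cut out along $F$. Going up from $t$ through cylinders of $\bC$, we reach a graph $\Gamma'\neq\Gamma_t$ of $Y$ that has no cylinder of $\bC$ above it. The cylinders above $\Gamma'$ are then new. Every edge of $\Gamma'$ that joins two distinct zeros lies on the bottom of one of them. By Step 2, they all belong to one class $\bA$, which is neither $\bC$ nor $\bD$. The cylinders below $\Gamma'$ belong to $\bC$.

The boundary of a neighborhood of $\Gamma'$ now gives a relation $a\,w_\bA-c\,w_\bC=b\,\tau_\bD$ with $c>0$, where $a=0$ if there is no cylinder above $\Gamma'$. Intersecting with $\delta_\bD$ gives $b=0$. This is absurd, since $\bA\neq\bC$.

So all the cylinders adjacent to $t$ belong to $\bC$. By Proposition \ref{formula} and Lemma \ref{massless}, we have $\nu_t=m_t=0$.
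\end{proof}

\subsection{Classes held by all the zeros}

\begin{prop}\label{closed}
If all the weights are positive and some stable surface has a shared class, then all the leaves of $\M$ are closed.
\end{prop}

\begin{proof}
By Proposition \ref{nonholder}, every shared class is held by all the zeros. Call a stable surface \emph{linked} if some $P_q$ is not a projection. Collapsing a shared class $\bD$ gives a linked surface, because $\bar P$ sends the part of $\tau_\bD$ at one holder to a nonzero multiple of $\tau_\bD$.

Let $X$ be linked. By Lemma \ref{span}, a nearby stable surface has a shared class, since otherwise $\bar V=\bigoplus(\bar V\cap H_q)$. For each zero $q$, Proposition \ref{holder} on that surface shows that $V\cap Z_q^\perp$ is an isotropic subspace of $K^\perp$. By Lemma \ref{hodge}, we get
\begin{equation}\label{all}
V\cap Z_q^\perp=K_V\quad\text{on $X$, for every zero }q .
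\end{equation}
In particular $\bar V$ embeds in each $H_q$ as a Hodge structure, and no $P_q$ is a projection.

Take $X$ with rational periods, and with its zeros at distinct heights on the torus. Let $L$ be the curve obtained by moving one zero $s$. All its surfaces are periodic. When $s$ crosses the level of a zero $p$, the graph of a third zero $q$ does not change. So all the stable surfaces of $L$ are linked. By \eqref{all}, both $K_V$ and the Hodge structure of $\bar V$ are parallel along $L$. Thus the monodromy group $G$ of $V$ over $L$ preserves $K_V$ and acts on $\bar V$ through a finite group.

By Deligne's semisimplicity theorem \cite{De}, $G$ has no nontrivial normal unipotent subgroup. So an element of $G$ that is trivial on $V\cap K^\perp$ is trivial. Apply this to the horizontal closed geodesic of $L$ through $X$. With $e_\bC$ taken for $\Gamma_s$, we get
\[
\sum_\bC\frac{e_\bC\otimes\tau_\bC}{x(\tau_\bC)}=0 .
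\]
This holds for all nearby rational $x$, and the denominators are pairwise non-proportional. So all the $e_\bC$ vanish. The same is true on every stable surface of $L$. Hence the finite set of vectors $\tau_\bC$ is parallel along $L$, and $G$ acts on $K_V$ through a finite group. So $G$ is virtually unipotent, and therefore finite.

It follows that the Hodge structure of $V$ is constant along $L$ and along all its $\GL$-translates. By Lemma \ref{dense}, its derivative in the direction of $s$ vanishes on all of $\M$. This holds for every $s$. So the map that sends a surface to the polarized abelian variety $V/PH_1(X,\Z)$, together with the form $\omega$, is constant on the leaves. Conversely, the absolute periods are locally constant on its fibers. The leaves are thus the components of these fibers, and they are closed.
\end{proof}

\section{Twin saddle connections}\label{twins}

In this section we assume that all the weights are positive and that no stable surface has a shared class.

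\subsection{Cycles at a single zero}

\begin{lem}\label{dimension}
Let $X$ be a periodic surface with one class $\bC$, and lower or raise a zero $p$. Then $V\cap Z_p$ contains $\tau_\bC$ and has dimension $\nu_p+1$.
\end{lem}

\begin{proof}
Separate the other zeros without changing $\Gamma_p$, and apply Lemma \ref{span}. As no class is shared, $P_p$ is a projection, and $V\cap Z_p$ maps onto its image. By Proposition \ref{formula}, it only remains to show that $\tau_\bC\in Z_p$ when $\dim K_V=1$.

In that case $m_p=\nu_p>0$, so there is a rational $v\in V\cap Z_p$ that is not in $K$. Suppose that $\tau_\bC\notin Z_p$. Then some cycle $\delta$ disjoint from $\Gamma_p$ has $\tau_\bC\cdot\delta\neq0$. Perturb $y$ by $\epsilon v$, near $\Gamma_p$ only. The additional cylinders avoid $\delta$, so the vector $\tau$ of the class $\bC$ is unchanged. Hence $\epsilon v$ is the sum of the vectors $\tau$ of the other classes. This gives $\epsilon\,x(v)>0$ for both signs of $\epsilon$, which is absurd.
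\end{proof}

\subsection{Turning a saddle connection}

Call a surface \emph{generic} if two integral relative cycles have parallel periods only when this holds throughout $\M$. On a generic surface, let $\sigma$ be a saddle connection from $p$ to $q\neq p$. Since $\M$ is saturated, every saddle connection $\sigma'$ parallel to $\sigma$ also joins $p$ to $q$, and $P(\sigma'-\sigma)=0$. We call these, $\sigma$ included, the \emph{twins} of $\sigma$.

\begin{prop}\label{cosets}
If $\sigma$ has $d$ twins, then $N_p=d(\nu_p+1)$ and $N_q=d(\nu_q+1)$. At each of $p$ and $q$, the directions of the twins form an orbit of the rotation of order $d$ of the cone.
\end{prop}

\begin{proof}
\emph{Step 1: the setting.} Make $\sigma$ horizontal, and shorten it by moving $q$. Perturb $y$ to get a periodic surface on which $\sigma$ is still horizontal. Choose $x$ generic, let the length $\eta$ of $\sigma$ become very small, and collapse all the classes but one, say $\bC$. On the resulting surface, all the edges other than the twins are much longer than $\eta$. Lower $p$ and $q$ together by a small amount, much larger than $\eta$.

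Let $\Sigma$ be a neighborhood, bounded by core curves, of the graph that contains $p$ and $q$. Let $\partial^-\Sigma$ be its lower boundary, which lies in $\bC$. A directed cycle of the dual graph meets $\tau_\bC$ positively. So by Lemma \ref{dimension} it passes through every graph. Since there is a third zero, it follows that $X\setminus\Sigma$ is connected. Thus $H_1(\Sigma)$ embeds in $H_1(X)$. Put $B=V\cap H_1(\Sigma)$. By Proposition \ref{formula} and Lemma \ref{hodge},
\begin{equation}\label{bound}
\dim B\leq \nu_{\{p,q\}}+1=\nu_p+\nu_q+1 .
\end{equation}

Now let $q$ turn around $p$ at distance $\eta$. The twins turn together, and $\Sigma$ and $B$ are unchanged.

\emph{Step 2: coordinates on $B$.} Index the downward vertical directions at $p$ by $\Z/N_p$, and the upward ones by the half-integers between them. Do the same at $q$. When the twins are not vertical, the downward separatrices of $p$ and $q$ reach $\partial^-\Sigma$, and $\Sigma$ retracts onto their union with $\partial^-\Sigma$. Therefore
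\[
H_1(\Sigma,\partial^-\Sigma)=\R_0^{N_p}\oplus\R_0^{N_q},
\]
where $\R_0^N$ is the space of vectors with sum zero. Let $A$ be the image of $B$.

When the twins are horizontal, we can raise $p$ and $q$ back to get a surface with one class. Lemma \ref{dimension}, applied with $p$ lowered, gives a subspace of $B$ of dimension $\nu_p+1$ that contains $\tau_\bC$ and maps to $\R_0^{N_p}$. The same holds for $q$. So $\tau_\bC$ maps to zero. It spans the kernel of $B\to A$, since $\partial^-\Sigma$ lies in $\bC$. With \eqref{bound}, this gives
\[
A=A_p\oplus A_q,\qquad A_p\subset\R_0^{N_p},\quad A_q\subset\R_0^{N_q},\qquad \dim A_p=\nu_p,\quad\dim A_q=\nu_q .
\]
For a function $u$ on upward directions, put $\Delta u(i)=u(i-\frac12)-u(i+\frac12)$. Let $T_p=\Delta^{-1}A_p$ and $T_q=\Delta^{-1}A_q$. These spaces have dimensions $\nu_p+1$ and $\nu_q+1$.

\emph{Step 3: crossing the vertical.} Consider a moment at which the twins $\sigma_1,\dots,\sigma_d$ are vertical, with $p$ above $q$. Say that $\sigma_l$ uses the downward direction $i_l$ at $p$ and the upward direction $j_l$ at $q$. The separatrix $i_l$ passes from one side of $q$ to the other. So the coordinates change by
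\[
(a,b)\longmapsto\Bigl(a,\ b\pm\Delta\sum_l a(i_l)\mathbf 1_{j_l}\Bigr).
\]
The space $A$ splits both before and after. Hence $A_p$ and $A_q$ do not change, and
\begin{equation}\label{first}
\sum_l a(i_l)\mathbf 1_{j_l}\in T_q\qquad\text{for all }a\in A_p .
\end{equation}
A class of $B$ with coordinates $(0,\Delta u)$ has intersection $\pm(u(j_l)-u(j_{l'}))$ with $\sigma_l-\sigma_{l'}$. As $\sigma_l-\sigma_{l'}\in V^\perp$, we obtain:
\begin{equation}\label{second}
\text{every }u\in T_q\text{ is constant on }\{j_1,\dots,j_d\}.
\end{equation}

\emph{Step 4: conclusion.} Let $I=\{i_l\}$ and $J=\{j_l\}$. Each half-turn adds $\frac12$ to all the indices and exchanges the roles of $p$ and $q$. By \eqref{second}, the elements of $T_q$ are constant on each $J+m$, and those of $T_p$ are constant on each $I+m+\frac12$, for $m\in\Z$. So the elements of $A_p$ are constant on each $I+m$. Since $A_p\neq0$, one of them is nonzero on some $I+m$, and \eqref{first} gives $\mathbf 1_{J+m}\in T_q$. This function is constant on every translate of $J$. Therefore these translates are equal or disjoint, and $J$ is a coset of the subgroup of order $d$. By symmetry, so is $I$.

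These cosets are proper, because $T_p$ and $T_q$ contain nonconstant functions. So $\Delta\mathbf 1_{J+m}\in A_q$ is nonzero on $J+m+\frac12$. After the next half-turn, \eqref{first} gives $\mathbf 1_{I+m+1/2}\in T_p$. The following one gives $\mathbf 1_{J+m+1}\in T_q$, and so on. Thus $T_p$ and $T_q$ consist of all the functions that are constant on cosets, and their dimensions are $N_p/d$ and $N_q/d$.
\end{proof}

Any two zeros are joined by a chain of saddle connections. So the integer $d=N_p/(\nu_p+1)$ does not depend on $p$.

\subsection{The two cases}

\begin{prop}\label{stratum}
If $d=1$, then $\M$ is a component of the stratum.
\end{prop}

\begin{proof}
Take a surface with one class. For each zero $p$, let $Z_p$ be the space obtained by lowering $p$. The graph $\Gamma_p$ has $N_p=\nu_p+1$ edges, so Lemma \ref{dimension} gives $Z_p\subset V$. Every core lies in some $Z_p$. The cores are therefore positively proportional in homology, and hence equal, as they are primitive. So the dual graph is a single cycle, and each graph $\Gamma$ has exactly one cylinder below it.

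A cycle of $\Gamma$ is then a step function on the top of that cylinder whose jumps add up to zero at each zero. It is a sum of step functions, each of which jumps at only one zero $p$, and these lie in $Z_p$. So $K^\perp\subset V$. This gives $V^\perp\subset K\subset V$, and therefore $V^\perp=0$. As $\M$ is saturated, it is open in the stratum.
\end{proof}

\begin{prop}\label{cover}
If $d>1$, then every surface of $\M$ is a cover.
\end{prop}

\begin{proof}
It is enough to treat a generic surface. Let $\rho$ denote the rotation of order $d$ of each cone. We claim that if the initial direction of any saddle connection is rotated by the powers of $\rho$, we get saddle connections with the same period, whose final directions form a $\rho$-orbit. When the endpoints are distinct, this is Proposition \ref{cosets}.

Let $\sigma_1$ join $p$ to itself, and make it horizontal. Let $\sigma_1,\dots,\sigma_d$ be the segments of the same length in the rotated directions. Replacing $\sigma_1$ by the shortest saddle connection in these directions, we may assume that the $\sigma_l$ have no zero in their interiors. Move another zero $q$ upwards in a generic direction, and stop just before it first meets one of the $\sigma_l$. There is then a saddle connection from $p$ to $q$ that runs just below that segment. Its twins run just below the other segments. So $q$ lies at a small distance $\epsilon$ below each $\sigma_l$, in $d$ directions that form a $\rho$-orbit.

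Slide $q$ horizontally until it is approximately below the endpoint of $\sigma_1$. If $\epsilon$ is small and generic, this does not affect the $\sigma_l$. The short saddle connection from $q$ to that endpoint has twins, which start in the rotated directions at $q$ and end at $p$. They end at the endpoints of the $\sigma_l$, and the claim follows.

The Voronoi cell of a zero is determined by the saddle connections that leave it, and its sides are glued according to these saddle connections. By the claim, $\rho$ is a symmetry of each cell, and the gluing sends $\rho$-orbits of sides to $\rho$-orbits of sides. The quotients of the cells therefore form a translation surface, which $X$ covers with degree $d$. Its cone angles are $2\pi(\nu_p+1)>2\pi$, so its genus is at least $2$.
\end{proof}

\section{Saturated orbifolds and closures of leaves}\label{end}

\begin{proof}[Proof of Theorem \ref{A}]
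If $\M$ has rank $1$, its surfaces cover tori and its leaves are closed \cite{Y}. Suppose that the rank is at least $2$. If some weight vanishes, we apply Proposition \ref{zero}. If all the weights are positive and there is a shared class, we apply Proposition \ref{closed}. In the remaining case we apply Proposition \ref{stratum} or Proposition \ref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since there are at least three zeros, we have $g\geq3$. By \cite[Theorem 1.1 and Remark 1.2]{W3}, the leaf closure is as stated for every surface outside a proper algebraic subvariety $\mathcal V$ that is $\GL$-invariant and saturated. So suppose that $X$ lies in an irreducible component $\M$ of $\mathcal V$. This is a proper saturated affine invariant orbifold. By \cite{Fi}, $\omega$ is an eigenform for real multiplication by the field of definition of $\M$ on a factor of the Jacobian. So $\M$ is arithmetic.

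Suppose that a generic surface of $\M$ covers a surface $Y$ of genus at least $2$ with degree $d\geq2$. No two zeros have the same image, since otherwise a relative period between them would be a rational combination of absolute periods. So each zero of $Y$ has a single preimage $p$, and $N_p$ is a multiple of $d$ that exceeds $d$. The other zeros satisfy $N_p\leq d$. Thus $\kappa$ is divisible, contrary to our assumption.

By Theorem \ref{A}, all the leaves of $\M$ are closed, and in particular that of $X$.
\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[AEM]{AEM} A. Avila, A. Eskin and M. M\"oller. Symplectic and isometric $SL(2,\R)$-invariant subbundles of the Hodge bundle. \emph{J. Reine Angew. Math.} 732 (2017).

\bibitem[AW]{AW} P. Apisa and A. Wright. High rank invariant subvarieties. \emph{Ann. of Math.} 198 (2023).

\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller. The moduli space of multi-scale differentials. arXiv:1910.13492.

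\bibitem[CDF]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia. A transfer principle: from periods to isoperiodic foliations. \emph{Geom. Funct. Anal.} 33 (2023).

\bibitem[CGHX]{CGHX} S. Cantat, Z. Gao, P. Habegger and J. Xie. The geometric Bogomolov conjecture. \emph{Duke Math. J.} 170 (2021).

\bibitem[De]{De} P. Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi. Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space. \emph{Ann. of Math.} 182 (2015).

\bibitem[Fi]{Fi} S. Filip. Semisimplicity and rigidity of the Kontsevich--Zorich cocycle. \emph{Invent. Math.} 205 (2016).

\bibitem[Fo]{Fo} G. Forni. Deviation of ergodic averages for area-preserving flows on surfaces of higher genus. \emph{Ann. of Math.} 155 (2002).

\bibitem[MW]{MW} M. Mirzakhani and A. Wright. Full-rank affine invariant submanifolds. \emph{Duke Math. J.} 167 (2018).

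\bibitem[Sc]{Sc} W. Schmid. Variation of Hodge structure: the singularities of the period mapping. \emph{Invent. Math.} 22 (1973).

\bibitem[SW]{SW} J. Smillie and B. Weiss. Minimal sets for flows on moduli space. \emph{Israel J. Math.} 142 (2004).

\bibitem[Wi1]{W1} K. Winsor. Dynamics of the absolute period foliation of a stratum of holomorphic 1-forms. arXiv:2109.12669.

\bibitem[Wi2]{W2} K. Winsor. Saturated orbit closures in the Hodge bundle. arXiv:2210.08795.

\bibitem[Wi3]{W3} K. Winsor. Isoperiodic forms and invariant subvarieties of connected strata. arXiv:2606.01587.

\bibitem[Wr]{Wr} A. Wright. Cylinder deformations in orbit closures of translation surfaces. \emph{Geom. Topol.} 19 (2015).

\bibitem[Ya]{Ya} R. Yang. Rank and rel in strata of Abelian differentials. arXiv:2611.25118.

\bibitem[Yg]{Y} F. Ygouf. A criterion for density of the isoperiodic leaves in rank one affine invariant orbifolds. arXiv:2002.01186.

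\end{thebibliography}

\end{document}
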